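\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\allowdisplaybreaks[1]

\title{The Vertex Spine Problem for Discrete Tori\\and the Integrity of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertex spine problem asks how many vertices must be deleted from the
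torus $\Z_m^d$ to destroy all noncontractible cycles. Alon showed that a
fraction $O(\log d/m)$ suffices, and left open whether the logarithm is
needed. We prove that it is: the least fraction has order
$\min\{1,\log(2d)/m\}$ for all $m\ge3$ and $d\ge1$. We also show that the
integrity of the $n$-dimensional hypercube has order $2^n\sqrt{\log n/n}$,
closing a gap that dates from 1991. Both results follow from a sharp
inequality for separators with arbitrarily many components in abelian
Cayley graphs. Its proof uses a Gram matrix of signed square-root
densities. The nuclear norm of this matrix bounds the rank of a boundary
block from below, and sign-reversing symmetries make the blocks of
different components orthogonal.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A vertex separator cuts a graph into components of some prescribed kind.
A standard way to build one is to find a single permitted set with small
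boundary and then carve the graph with its translates. This gives the
best known separators for two problems: removing the noncontractible
cycles of a torus~\cite{Alon09}, and breaking a hypercube into small
pieces~\cite{BMW18}. In both, the known lower bounds fall short by an
unbounded factor. We show that carving is optimal up to a constant in
every abelian Cayley graph, and close both gaps.

For a set $A$ of vertices, its \emph{boundary} $\partial A$ consists of
the vertices outside $A$ that have a neighbor in $A$. All logarithms are
natural, and $e_i$ denotes a standard basis vector.

Let $m\ge3$ and $d\ge1$. The \emph{discrete torus} has vertex set
$\Z_m^d$, with $x$ adjacent to $x\pm e_i$. The steps of a closed walk,
added in $\Z^d$, sum to an element of $m\Z^d$. The walk is
\emph{noncontractible} if this sum is nonzero. A \emph{vertex spine} is a
set of vertices that meets every noncontractible closed walk. Write
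$\tau(m,d)$ for the least size of a vertex spine.

\begin{theorem}[Vertex spines]\label{thm:torus}
For all $m\ge3$ and $d\ge1$,
\begin{equation}\label{eq:torus}
 \frac16\min\Bigl\{1,\frac{\log(2d+1)}m\Bigr\}
 \le\frac{\tau(m,d)}{m^d}
 \le12\min\Bigl\{1,\frac{\log(2d+1)}m\Bigr\}.
\end{equation}
If $d\to\infty$ and $\log d=o(m)$, then
$\frac12-o(1)\le\tau(m,d)/(m^{d-1}\log d)\le2+o(1)$.
\end{theorem}

The \emph{hypercube} $Q_n$ has vertex set $\{0,1\}^n$, with two vertices
adjacent when they differ in one coordinate. Its \emph{integrity}
$I(Q_n)$ is the minimum, over vertex sets $R$, of $|R|$ plus the size of
the largest component of $Q_n-R$.

\begin{theorem}[Integrity of the hypercube]\label{thm:cube}
As $n\to\infty$,
\[
 (1-o(1))\,2^n\sqrt{\frac{\log n}{n}}\le I(Q_n)
 \le(2+o(1))\,2^n\sqrt{\frac{\log n}{n}}.
\]
\end{theorem}

The new content of these theorems is in the lower bounds. The orders of
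the upper bounds are due to Alon~\cite{Alon09} and to Balogh,
M\'esz\'aros, and Wagner~\cite{BMW18}. We include short proofs to obtain
the stated constants.

Both lower bounds come from one general statement. Let $\Gamma$ be a
finite abelian group and let $S=-S$ be a nonempty subset of
$\Gamma\setminus\{0\}$. The \emph{Cayley graph} joins $x$ to $x+s$ for
$s\in S$. Call a family $\cF$ of subsets of $\Gamma$ \emph{admissible} if
it contains the singletons and is closed under translations and under
taking subsets. Put
\[
 h(\cF)=\min_{\varnothing\ne A\in\cF}\frac{|\partial A|}{|A|}.
\]
Let $\delta(\cF)$ be the least value of $|R|/|\Gamma|$ such that every
component left after deleting $R$ belongs to $\cF$.

\begin{theorem}[Abelian Cayley graphs]\label{thm:cayley}
For every admissible family $\cF$, with $h=h(\cF)$,
\[
 \frac{h}{2+3h}\le\delta(\cF)\le\frac{h}{1+h}.
\]
\end{theorem}

These bounds do not depend on the degree of the graph or on the number of
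components.

\subsection{Why signs help}

An isoperimetric inequality bounds the boundary of each component from
below. Adding these bounds gives little, because one deleted vertex can
border many components. If the even vertices of $Q_n$ are deleted, each
of them borders $n$ components. Dividing by this multiplicity loses a
factor of the degree.

We measure a component instead by the largest matching between it and the
separator $R$. Give the edges of the cube signs so that the flips of
different coordinates anticommute, and take the block of the signed
adjacency matrix between $R$ and the component. After rescaling, the
columns of this block are square-root densities with signs. Their Gram
matrix has nuclear norm equal to the size of the matching, while
cancellation keeps its off-diagonal entries small. Hence the rank of the
block is at least half the size of the matching.

The same cancellation applies across components. Two vertices in
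different components have either no common neighbor or exactly two, and
in the latter case both lie in $R$. The two contributions to their inner
product have opposite signs. Different components therefore occupy
orthogonal subspaces of $\R^R$, so their ranks sum to at most $|R|$. The
matchings thus have total size at most $2|R|$, however many components
there are. K\H{o}nig's theorem converts this into a statement about
boundaries.

\subsection{Related work}

Bollob\'as, Kindler, Leader, and O'Donnell~\cite{BKLO08} studied vertex
spines for two adjacency rules. When several coordinates may change in
one step, they obtained the exact answer by linear algebra. For the
nearest-neighbor torus considered here, they gave an upper bound of order
$d^{\log_2(3/2)}m^{d-1}$. Alon and Klartag~\cite{AK09} reduced this to
$O(\sqrt d\,m^{d-1})$. Alon~\cite{Alon09} then obtained
$O(m^{d-1}\log d)$ for even $m$. The $m^{d-1}$ disjoint cycles in one
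coordinate direction show that his bound is tight up to the logarithm. We
know of no earlier lower bound of larger order than $m^{d-1}$.

The continuous analogue concerns tiles of small surface area. Kindler,
O'Donnell, Rao, and Wigderson~\cite{KORW08} constructed $\Z^d$-tiles of
surface area $O(\sqrt d)$. Convex tiles are treated by Naor and
Regev~\cite{NR23} and by Novaga and Song~\cite{NS26}. There a wall
borders only two cells, so the multiplicity problem described above does
not arise.

Integrity was introduced by Barefoot, Entringer, and Swart~\cite{BES87}.
Beineke, Goddard, Hamburger, Kleitman, Lipman, and Pippert~\cite{BGHKLP91}
placed $I(Q_n)$ between constant multiples of $2^n/\sqrt n$ and
$2^n\log n/\sqrt n$. Balogh, M\'esz\'aros, and Wagner~\cite{BMW18}
replaced $\log n$ in the upper bound by $\sqrt{\log n}$. To our
knowledge, the lower bound had not been improved in order.

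Our argument resembles Ky's proof of the Hellinger conjecture for
antipodal functions~\cite{Ky26}. That paper bounds the overlap of two
classes through nuclear norms and a Gram matrix of square-root densities.
Its structural input is that a sign-reversing function anticommutes with
a flip of the cube, and its Appendix~A applies the method to the block of
the adjacency matrix between the classes. We take the idea of studying
such a block from that paper. There the sign reversal is a hypothesis on the partition and leads to
a comparison of two spectra. Here it is built into the matrix and leads
to a comparison of ranks, so the partition can be arbitrary.

Several other tools are borrowed. The signed adjacency matrix is the one
used by Huang~\cite{Huang19}. Bounding rank by first scaling a matrix to
doubly stochastic form is the method of Barak, Dvir, Wigderson, and
Yehudayoff~\cite{BDWY11} and of Dvir, Saraf, and Wigderson~\cite{DSW14}.
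Carving by random translates appears in~\cite{KORW08,AK09,Alon09}. For
single sets we use the inequalities of Pl\"unnecke and Harper. The new
steps are the inequality for matchings in Theorem~\ref{thm:matching}, its
transfer to Cayley graphs, and the resulting lower bounds.

Section~\ref{sec:matrix} proves the matrix bound, and
Section~\ref{sec:proof} deduces the three theorems.
Section~\ref{sec:other} treats all component sizes and other product
graphs. Section~\ref{sec:scope} states what remains open.
Appendix~\ref{app:balls} contains the estimates for Hamming balls.

\section{A matrix bound for separators}\label{sec:matrix}

A \emph{separation} of a graph is a partition of its vertices into sets
$R,A_1,\dots,A_q$, possibly empty, with no edge between $A_j$ and $A_k$
for $j\ne k$. We call the $A_j$ its \emph{classes}. For disjoint vertex
sets $X,Y$, let $\nu(X,Y)$ be the largest size of a matching whose edges
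join $X$ to $Y$.

We work with real matrices, and write $M[Y,X]$ for the block with rows in
$Y$ and columns in $X$. The nuclear norm $\norm M_1$ is the sum of the
singular values. The Frobenius norm is given by
$\norm M_2^2=\sum_{i,j}M(i,j)^2$. Applying Cauchy--Schwarz to the nonzero
singular values gives
\begin{equation}\label{eq:rank}
 \norm M_1^2\le\rank(M)\,\norm M_2^2.
\end{equation}

\subsection{Anticommuting flips}

On functions on $Q_n$, let $J_i$ be the operator that flips coordinate
$i$. Let $D_i$ be multiplication by $(-1)^{x_1+\dots+x_{i-1}}$. This
function is reversed by the flip of coordinate $j$ exactly when $j<i$, so
\[
 D_iJ_j=-J_jD_i\quad(j<i),\qquad D_iJ_j=J_jD_i\quad(j\ge i).
\]
Define $H=\sum_{i=1}^nD_iJ_i$. Its entry $H(x,y)$ is $\pm1$ when $x$ and
$y$ are adjacent, and is zero otherwise.

\begin{lemma}[Cancellation on squares]\label{lem:signs}
The matrix $H$ is symmetric and $H^2=nI$. If distinct vertices $x,x'$
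have a common neighbor, then they have exactly two, say $r$ and $r'$, and
\begin{equation}\label{eq:square}
 H(r,x)H(r,x')=-H(r',x)H(r',x').
\end{equation}
\end{lemma}

\begin{proof}
The symmetric involutions $D_i$ and $J_i$ commute, so $H_i=D_iJ_i$ is a
symmetric involution. For $j<i$ we have $H_iH_j=D_iD_jJ_iJ_j$ and
$H_jH_i=-D_iD_jJ_iJ_j$. Thus the cross terms in $H^2$ cancel. Distinct
vertices with a common neighbor differ in two coordinates and so have two
common neighbors. Equation~\eqref{eq:square} says that $H^2(x,x')=0$.
\end{proof}

\subsection{From a matching to a Gram matrix}

We use the following theorem of Sinkhorn and Knopp~\cite{SK67}. If a
nonnegative square matrix $P$ has positive diagonal entries, then
alternately normalizing its rows and columns converges to a doubly
stochastic matrix. In particular, there are positive diagonal matrices
$\Lambda_t,\Lambda_t'$ such that $\Lambda_tP\Lambda_t'$ has a doubly
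stochastic limit as $t\to\infty$.

\begin{proposition}[Rank of a boundary block]\label{prop:gram}
For disjoint sets $X,Y\subseteq Q_n$,
\[
 \rank H[Y,X]\ge\tfrac12\,\nu(X,Y).
\]
\end{proposition}

\begin{proof}
Put $\nu=\nu(X,Y)$ and assume $\nu>0$. Let $K$ be the $\nu\times\nu$
submatrix of $H[Y,X]$ on the endpoints of a maximum matching, ordered so
that the matching is its diagonal. Apply the Sinkhorn--Knopp theorem to
the matrix $P(r,x)=K(r,x)^2$, and write the entries of the limit as
$w_x(r)$. Each $w_x$ is a probability density supported on neighbors of
$x$, and
\begin{equation}\label{eq:rows}
 \sum_xw_x(r)=1\qquad\text{for every row }r.
\end{equation}
The matrices $\Lambda_t^{1/2}K(\Lambda_t')^{1/2}$ all have the rank of
$K$. They converge to the matrix
\[
 M(r,x)=K(r,x)\sqrt{w_x(r)}.
\]
Rank cannot increase in a limit, so $\rank M\le\rank K$.

Let $G=M^{\mathsf T}M$ be the Gram matrix of these signed square-root
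densities. It is positive semidefinite with diagonal entries one, so
$\norm G_1=\Tr G=\nu$. For $x\ne x'$,
\[
 G(x,x')=\sum_rK(r,x)K(r,x')\sqrt{w_x(r)w_{x'}(r)}.
\]
By Lemma~\ref{lem:signs}, this sum has at most two nonzero terms, and if
there are two then their signs are opposite. Since $(a-b)^2\le a^2+b^2$
for $a,b\ge0$, it follows that $G(x,x')^2\le\sum_rw_x(r)w_{x'}(r)$. Now
\eqref{eq:rows} gives
\[
 \norm G_2^2\le\nu+\sum_r\Bigl(\sum_xw_x(r)\Bigr)^2=2\nu.
\]
By~\eqref{eq:rank}, $\rank G\ge\nu^2/(2\nu)=\nu/2$. Finally,
$\rank G=\rank M\le\rank H[Y,X]$.
\end{proof}

\subsection{Orthogonality of distinct classes}

The scaling just used depends on the class. It enters only through rank,
so we may return to the unscaled blocks when comparing classes.

\begin{theorem}[Matchings across a separator]\label{thm:matching}
Every separation $R,A_1,\dots,A_q$ of $Q_n$ satisfies
\begin{equation}\label{eq:matching}
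 \sum_{j=1}^q\nu(A_j,R)\le2|R|.
\end{equation}
\end{theorem}

\begin{proof}
Let $x\in A_j$ and $x'\in A_k$ with $j\ne k$. Every neighbor of $x$ lies
in $A_j\cup R$, and every neighbor of $x'$ lies in $A_k\cup R$. Hence all
their common neighbors lie in $R$, and
\[
 \sum_{r\in R}H(r,x)H(r,x')=H^2(x,x')=0.
\]
The column spaces of the blocks $H[R,A_j]$ are therefore pairwise
orthogonal subspaces of $\R^R$. Thus $\sum_j\rank H[R,A_j]\le|R|$, and
Proposition~\ref{prop:gram} gives~\eqref{eq:matching}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{From cubes to Cayley graphs}

To transfer~\eqref{eq:matching}, we map a large cube onto the Cayley
graph, using many coordinates for each generator.

\begin{lemma}[Transfer]\label{lem:transfer}
Inequality~\eqref{eq:matching} holds for every separation of a finite
abelian Cayley graph.
\end{lemma}

\begin{proof}
Fix $k\ge1$. The cube $\{0,1\}^k$ can be partitioned into
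$\binom k{\lfloor k/2\rfloor}$ chains, in each of which consecutive
elements differ by changing one $0$ to $1$~\cite{BTK51}. Let $T$ be the
set of top elements of the chains. For $z\notin T$, let $\sigma(z)$ be
the successor of $z$ in its chain. The map $\sigma$ is injective.

Let $\Omega=(\{0,1\}^k)^S$, a cube of dimension $k|S|$. For $g\in\Gamma$
define
\[
 \phi_g(y)=g+\sum_{s\in S}|y_s|\,s,
\]
where $|y_s|$ is the number of ones in the block $y_s$. The map $\phi_g$
sends edges to edges. The preimages of $R,A_1,\dots,A_q$ therefore form a
separation of $\Omega$.

Fix a class $A_j$ and a maximum matching from it to $R$. Write the
matching as $x\mapsto x+s(x)$, with $s(x)\in S$. Suppose that
$x=\phi_g(y)$ is matched and that $y_{s(x)}\notin T$. Obtain $y'$ from
$y$ by applying $\sigma$ to the block $y_{s(x)}$. Then $y'$ is adjacent
to $y$, and $\phi_g(y')=x+s(x)\in R$. The vertex $\phi_g(y')$ determines
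$x$, because the edges of the matching are disjoint. Hence $y'$
determines $s(x)$, and then $y$. The edges $yy'$ thus form a matching
between $\phi_g^{-1}(A_j)$ and $\phi_g^{-1}(R)$.

For each pair $(y,x)$ there is exactly one $g$ with $\phi_g(y)=x$.
Summed over $g$, the matchings just constructed therefore have total size
$(1-2^{-k}|T|)\,|\Omega|\,\nu(A_j,R)$. In the same way,
$\sum_g|\phi_g^{-1}(R)|=|\Omega||R|$. Applying Theorem~\ref{thm:matching}
for each $g$ and summing gives
\[
 (1-2^{-k}|T|)\sum_j\nu(A_j,R)\le2|R|.
\]
Let $k\to\infty$, so that $2^{-k}|T|\to0$.
\end{proof}

\subsection{Trimming and carving}

A component may have a large boundary even when its matching number is
small. Removing a few of its vertices corrects this.

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Suppose that the components $A_j$ left after deleting $R$ all belong to
$\cF$, and put $\nu_j=\nu(A_j,R)$. By K\H{o}nig's theorem, some set $C_j$
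of $\nu_j$ vertices meets every edge between $A_j$ and $R$. Let
$A_j'=A_j\setminus C_j$, which belongs to $\cF$. A vertex of
$\partial A_j'$ that lies in $A_j$ belongs to $C_j$ by definition. Any
other vertex of $\partial A_j'$ lies in $R$, and must belong to $C_j$ in
order to cover its edge to $A_j'$. Hence
\[
 \nu_j\ge|\partial A_j'|\ge h|A_j'|\ge h(|A_j|-\nu_j),
\]
which also holds when $A_j'$ is empty. Thus $\nu_j\ge h|A_j|/(1+h)$, and
Lemma~\ref{lem:transfer} yields
\[
 2|R|\ge\frac h{1+h}\,(|\Gamma|-|R|).
\]
Rearranging proves the lower bound.

For the upper bound, choose $A\in\cF$ attaining $h$, and order $\Gamma$
uniformly at random. For each vertex $x$, let $g(x)$ be the first $g$
with $x\in(A\cup\partial A)+g$. Put $x$ in $R$ if
$x\in\partial A+g(x)$. This happens with probability
$|\partial A|/(|A|+|\partial A|)=h/(1+h)$.

If $x,x'\notin R$ are adjacent, then $x\in A+g(x)$, so
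$x'\in(A\cup\partial A)+g(x)$. Thus $g(x')$ comes no later than $g(x)$.
By symmetry the two are equal. Every remaining component therefore lies
in one translate of $A$ and belongs to $\cF$. Some ordering gives a set
$R$ no larger than its expected size.
\end{proof}

\subsection{The discrete torus}

Put $U=\{0,\pm e_1,\dots,\pm e_d\}$, so that $A+U=A\cup\partial A$. Write
$kU$ for the $k$-fold sumset $U+\dots+U$. We need Pl\"unnecke's
inequality~\cite{Plunnecke70,Petridis12}: if $A$ and $U$ are finite
nonempty subsets of an abelian group and $|A+U|\le K|A|$, then some
nonempty $X\subseteq A$ satisfies $|X+kU|\le K^k|X|$ for all $k\ge1$.

\begin{lemma}[Sets with distinct residues]\label{lem:residues}
If the elements of a nonempty set $A\subseteq\Z^d$ are distinct modulo
$m$, then $|A+U|\ge(2d+1)^{1/m}|A|$.
\end{lemma}

\begin{proof}
Take $K=|A+U|/|A|$ and let $X\subseteq A$ be given by Pl\"unnecke's
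inequality. Consider the $2d+1$ translates of $X$ by
$0,\pm me_1,\dots,\pm me_d$. They are pairwise disjoint, because the
elements of $X$ have distinct residues. All of them lie in $X+mU$. Hence
$(2d+1)|X|\le K^m|X|$.
\end{proof}

\begin{lemma}[A set without noncontractible walks]\label{lem:box}
Let $k=\lfloor m/2\rfloor$ and $\theta>1$. There is a nonempty set
$A\subseteq\Z_m^d$ that contains no noncontractible closed walk and
satisfies
\[
 \frac{|\partial A|}{|A|}\le(\theta-1)\Bigl(1+\frac d{\theta^k-1}\Bigr).
\]
\end{lemma}

\begin{proof}
Define $u(0)=0$ and $u(a)=\theta^{\min\{a,m-a\}}$ for $1\le a<m$. Let
\[
 Z=\sum_au(a)\ge\theta+\dots+\theta^k=\frac{\theta(\theta^k-1)}{\theta-1}.
\]
Put $F(x)=\prod_iu(x_i)$ and $F^*(x)=\max_{v\in U}F(x+v)$. If $x$ has no
zero coordinate, then $F^*(x)\le\theta F(x)$. If $x_i$ is its only zero
coordinate, then $F^*(x)=\theta\prod_{j\ne i}u(x_j)$. Otherwise
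$F^*(x)=0$. Therefore $\sum_xF^*(x)\le\theta Z^d+d\theta Z^{d-1}$.

The level sets $A_t=\{F>t\}$ satisfy $\int_0^\infty|A_t|\,dt=Z^d$ and
$\int_0^\infty|A_t+U|\,dt=\sum_xF^*(x)$. Some nonempty $A_t$ with $t>0$
thus has $|A_t+U|/|A_t|\le\theta+d\theta/Z$, which gives the stated
bound. This set lies in the box $\{1,\dots,m-1\}^d$, where every closed
walk is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $R$ be a vertex spine. A deleted vertex may border one component from
several sides of the torus, so we first pass to a cover.

Delete the preimage of $R$ from $\Z^d$. Two distinct vertices in a
remaining component cannot be congruent modulo $m$, since a path between
them would project to a noncontractible closed walk avoiding $R$. Each
component therefore has at most $m^d$ vertices and $\ell_\infty$-diameter
less than $m^d$.

Put $L=3m^d$. Let $\cF$ consist of the images in $\Z_L^d$ of the sets
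$A\subseteq\Z^d$ that have distinct residues modulo $m$ and
$\ell_\infty$-diameter less than $m^d$. This family is admissible. For
each such $A$, reduction modulo $L$ is injective on $A+U$, so
Lemma~\ref{lem:residues} gives
\[
 h(\cF)\ge\kappa-1,\qquad\kappa=(2d+1)^{1/m}.
\]
The preimage of $R$ in $\Z_L^d$ has density $|R|/m^d$. Paths in $\Z_L^d$
lift to $\Z^d$, so each component left after deleting this preimage is
the image of a component in $\Z^d$, and belongs to $\cF$. Since
$h/(2+3h)$ increases with $h$, Theorem~\ref{thm:cayley} gives
\begin{equation}\label{eq:lower}
 \frac{\tau(m,d)}{m^d}\ge\frac{\kappa-1}{3\kappa-1}.
\end{equation}
The right side is at least $(1-1/\kappa)/3$. The lower bound
in~\eqref{eq:torus} follows from $1-e^{-x}\ge\min\{1,x\}/2$ for $x\ge0$.
When $\log d=o(m)$, we have $\kappa-1=(1+o(1))\log(2d+1)/m$,
and~\eqref{eq:lower} gives the asymptotic constant $1/2$.

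For the upper bounds, apply Theorem~\ref{thm:cayley} in $\Z_m^d$ to the
family of sets containing no noncontractible closed walk. Take
$\theta^k=d+1$ in Lemma~\ref{lem:box}. As $k\ge m/3$, this gives
$\tau(m,d)/m^d\le2(e^x-1)$ with $x=3\log(d+1)/m$. If $x\le1$, the bound
is at most $4x$. If $x>1$, the trivial bound $\tau(m,d)\le m^d$ suffices.
This proves~\eqref{eq:torus}. Finally, when $d\to\infty$ and
$\log d=o(m)$, the choice $\theta^k=1+d\log d$ gives
$\tau(m,d)/m^d\le(2+o(1))\log d/m$.
\end{proof}

\subsection{The hypercube}

The cube is a Cayley graph of $\Z_2^n$. Let $\cF_M$ be the family of its
subsets of size at most $M$, where $M\ge1$. For $0\le r<n$, a Hamming
ball of radius $r$ has size and boundary ratio
\[
 b_r=\sum_{i=0}^r\binom ni,\qquad\beta_r=\binom n{r+1}\Big/b_r.
\]
The next lemma collects standard facts, with a proof in
Appendix~\ref{app:balls}.

\begin{lemma}[Hamming balls]\label{lem:balls}
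The sequence $\beta_r$ is nonincreasing, $h(\cF_{b_r})=\beta_r$, and
\begin{equation}\label{eq:beta}
 \frac{n-2r}{r+1}\le\beta_r\le\frac{\sqrt{2n\log(2^n/b_r)}}{r+1}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Put $\varepsilon_n=\sqrt{\log n/n}$. For fixed $a>0$ and
$r=\lfloor n/2-a\sqrt{n\log n}\rfloor$, the normal approximation to the
binomial tail~\cite[Sec.~VII.6]{Feller68} gives
\begin{equation}\label{eq:tail}
 b_r=2^n\,n^{-2a^2+o(1)}.
\end{equation}

Fix $a<1/2$ and let $R$ be any vertex set. If a component of $Q_n-R$ has
size at least $2^n\varepsilon_n$, the lower bound holds. Otherwise, for
large $n$, every component has size at most $b_r$ by~\eqref{eq:tail}.
Equation~\eqref{eq:beta} gives $\beta_r\ge(4a-o(1))\varepsilon_n$. By
Theorem~\ref{thm:cayley},
\[
 \frac{|R|}{2^n}\ge\frac{\beta_r}{2+3\beta_r}\ge(2a-o(1))\varepsilon_n.
\]
Letting $a$ tend to $1/2$ proves the lower bound.

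For the upper bound take $a=1/2$. Hoeffding's inequality gives
$b_r\le2^n/\sqrt n=o(2^n\varepsilon_n)$. By~\eqref{eq:beta}
and~\eqref{eq:tail}, $\beta_r\le(2+o(1))\varepsilon_n$.
Theorem~\ref{thm:cayley} supplies a set of at most $\beta_r2^n$ vertices
whose deletion leaves components of size at most $b_r$.
\end{proof}

\section{Other component sizes and other products}\label{sec:other}

\subsection{Every component size}

Integrity selects one point of the tradeoff between the size of the
separator and the size of the components. The same argument determines
the order of the whole tradeoff.

\begin{theorem}[Fragmenting the cube]\label{thm:profile}
There are absolute constants $c,C>0$ such that, for all $n\ge1$ and
$1\le M\le2^{n-1}$,
\[
 c\sqrt{\frac{\log(2^n/M)}n}\le\delta(\cF_M)
 \le C\sqrt{\frac{\log(2^n/M)}n}.
\]
\end{theorem}

\begin{proof}
Put $\ell=\log(2^n/M)$, so $\log2\le\ell\le n$. We use the bound
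$b_j/b_{j-1}\le(n+1)/j$, which is at most $4$ when $j>n/4$.

For the lower bound, let $r$ be least with $b_r\ge M$. Then
$r\le r_0=\lfloor n/2\rfloor$, because $b_{r_0}\ge2^{n-1}$.
Theorem~\ref{thm:cayley} gives $\delta(\cF_M)\ge\min\{1,\beta_r\}/5$. If
$r\le n/4$, then $\beta_r\ge1$ by~\eqref{eq:beta}, and we are done.
Otherwise $M>b_{r-1}\ge b_r/4$. Since $b_{j+1}/b_j=1+\beta_j$ and the
$\beta_j$ are nonincreasing,
\[
 \ell\le\log8+\log\frac{b_{r_0}}{b_r}
 \le\log8+(r_0-r)\beta_r\le\log8+\frac{n\beta_r^2}2.
\]
The last step uses the left side of~\eqref{eq:beta}. Also
$\beta_r\ge\beta_{r_0}\ge2^{-n}\binom n{r_0+1}$, which is at least a
constant times $n^{-1/2}$. Hence $\ell=O(n\beta_r^2)$, as required.

For the upper bound, let $r$ be greatest with $b_r\le M$. If $r\ge n/4$,
then $b_r\ge M/4$. Theorem~\ref{thm:cayley} and~\eqref{eq:beta} give
\[
 \delta(\cF_M)\le\beta_r\le\frac4n\sqrt{2n(\ell+\log4)}\le4\sqrt{6\ell/n}.
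\]
If $r<n/4$, then $M<b_{r+1}$. Hoeffding's inequality, together with
$\ell\ge\log2$ for small $n$, shows that $\ell/n$ is bounded below by an
absolute constant. The bound $\delta(\cF_M)\le1$ then suffices.
\end{proof}

\subsection{Cartesian products}

The matching inequality extends to products without a group structure, at
a cost depending on the factors but not on their number.

\begin{proposition}\label{prop:products}
Suppose that the edges of each of the finite graphs $F_1,\dots,F_n$ can
be partitioned into $\chi$ matchings. Every separation of their Cartesian
product satisfies $\sum_j\nu(A_j,R)\le2\chi|R|$.
\end{proposition}

\begin{proof}
Color the edges of each factor by the index of the matching containing
them. Give each edge of the product the color of the corresponding factor
edge. The edges of one color form a spanning subgraph whose components
are cubes, possibly single vertices. The separation restricts to each of
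these cubes. Fix a maximum matching to $R$ for every class. By
Theorem~\ref{thm:matching}, these matchings contain in total at most
$2|R|$ edges of each color.
\end{proof}

\subsection{Examples}

The constant $2$ in Theorem~\ref{thm:matching} cannot be reduced. Let $R$
be the middle layer of $Q_{2k}$, and take the two sides as classes. By
Hall's theorem, each adjacent layer can be matched entirely into $R$.
The left side of~\eqref{eq:matching} is therefore
$2\binom{2k}{k-1}=\frac{2k}{k+1}|R|$.

The lower bound in Theorem~\ref{thm:cayley} is asymptotically attained as
$h\to0$. On a cycle whose length is a multiple of $M+1$ and exceeds
$M+1$, the sets of size at most $M$ have $h=2/M$. Deleting every
$(M+1)$st vertex shows that $\delta\le1/(M+1)$.

Some hypothesis on the graph is necessary. Deleting the center of a star
with $q$ leaves gives $|R|=1$ and $\sum_j\nu(A_j,R)=q$. This also shows
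that the dependence on $\chi$ in Proposition~\ref{prop:products} has the
right order.

\section{Scope of the argument}\label{sec:scope}

Theorems~\ref{thm:torus} and~\ref{thm:cube} determine orders of growth,
but not leading constants. Asymptotically the bounds differ by a factor
of $4$ for the torus and $2$ for the cube. In each case a factor of $2$
is the gap in Theorem~\ref{thm:cayley}, where the lower bound lets every
deleted vertex serve two components. Closing it would require either a
better construction than carving or a proof that most components cannot
be nearly isoperimetric at the same time. The remaining factor for the
torus is the gap between Lemmas~\ref{lem:residues} and~\ref{lem:box}.

The proof depends on completing two steps to a square. Commutativity
supplies these squares in an abelian Cayley graph, as does the product
structure in Proposition~\ref{prop:products}. We make no claim for
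general nonabelian Cayley graphs.

\appendix

\section{Estimates for Hamming balls}\label{app:balls}

We prove Lemma~\ref{lem:balls}. Let $W$ be binomial with parameters $n$
and $1/2$, and put $Y=n-2W$. Summing the identity
$(n-2i)\binom ni=(i+1)\binom n{i+1}-i\binom ni$ over $i\le r$ gives
\[
 \beta_r=\frac{\E[Y\mid W\le r]}{r+1}.
\]
The numerator is nonnegative and nonincreasing in $r$, so $\beta_r$ is
nonincreasing. The numerator is also at least $n-2r$, which is the lower
bound in~\eqref{eq:beta}. For $\lambda>0$, Jensen's inequality gives
\[
 \exp\bigl(\lambda\,\E[Y\mid W\le r]\bigr)
 \le\frac{2^n}{b_r}\,\E e^{\lambda Y}\le\frac{2^n}{b_r}\,e^{n\lambda^2/2}.
\]
Taking logarithms and optimizing $\lambda$ proves the upper bound.

It remains to compute $h(\cF_{b_r})$. Harper's theorem~\cite{Harper66}
states that $|A\cup\partial A|$ is minimized, for given $|A|$, by an
initial segment of the simplicial order. Such a segment is a Hamming ball
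together with part of the next layer. Suppose that
$|A|=(1-t)b_{j-1}+tb_j$, with $1\le j\le r$ and $0\le t\le1$. The segment
of this size contains a fraction $t$ of layer $j$. Counting edges between
layers $j$ and $j+1$ shows that it is adjacent to at least a fraction $t$
of layer $j+1$. Therefore
\[
 |A\cup\partial A|\ge(1-t)b_j+tb_{j+1}\ge(1+\beta_j)|A|\ge(1+\beta_r)|A|.
\]
A singleton has boundary ratio $\beta_0\ge\beta_r$, and the ball of
radius $r$ attains $\beta_r$. Thus $h(\cF_{b_r})=\beta_r$.

\end{document}
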